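\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Fermat surfaces and the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 3$ be an integer. We study the surfaces $ax^n+by^n+cz^n+dw^n=0$ over $\Q$. When $n$ is composite, or equal to $3$ or $5$, we show that infinitely many isomorphism classes of them violate the Hasse principle because of an algebraic Brauer--Manin obstruction. For the remaining exponents, the primes $p\geq 7$, we show that such an obstruction never occurs.
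\end{abstract}

\maketitle

\section{Introduction}

By a Fermat surface of exponent $n\geq 3$ we mean a surface $X\subset\PP^3_\Q$ with equation
\begin{equation}\label{eq:X}
a_0x_0^n+a_1x_1^n+a_2x_2^n+a_3x_3^n=0,\qquad a_i\in\Q^*.
\end{equation}
It is \emph{locally soluble} if it has a point in every completion of $\Q$, and it violates the Hasse principle if in addition $X(\Q)$ is empty. Let $\Br_1(X)$ be the kernel of $\Br(X)\to\Br(X_{\overline\Q})$. We call $X$ \emph{obstructed} if it is locally soluble and no adelic point is orthogonal to $\Br_1(X)$ for the Brauer--Manin pairing. An obstructed surface violates the Hasse principle.

For equations in three variables, Selmer's cubic (\cite{Selmer}) is now known to have analogues in every odd prime degree: Kraus proved that each such degree has infinitely many (\cite{Kraus2025}, completing \cite{Kraus2016}). In four variables the classical example is that of Cassels and Guy (\cite{CG}),
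$$5x^3+9y^3+10z^3+12w^3=0.$$
We determine here all the exponents for which an obstructed Fermat surface exists.

\begin{theorem}\label{T1}
Let $n$ be $3$, $5$ or any composite integer. Then the obstructed Fermat surfaces of exponent $n$ form infinitely many $\Q$-isomorphism classes. In particular, the Hasse principle fails for Fermat surfaces of exponent $n$.
\end{theorem}

\begin{theorem}\label{T2}
Let $p\geq 7$ be a prime. Let $X$ be a locally soluble Fermat surface of exponent $p$ such that no ratio $a_i/a_j$, $i\neq j$, is a $p$-th power in $\Q$. Then $\Br_1(X)=\Br(\Q)$. Consequently, no Fermat surface of exponent $p$ is obstructed.
\end{theorem}

The cases $n=3$ and $n=4$ of Theorem~\ref{T1} are known. See Colliot-Th\'el\`ene, Kanevsky and Sansuc (\cite{CTKS}) for the first, and Swinnerton-Dyer, Bright and Santens (\cite{SD}, \cite{Bright}, \cite{Santens}) for the second. Multiples of $3$ and $4$ follow easily from these. I know of no earlier counterexample for any other exponent, not even a diagonal quintic surface. A general method for computing the Brauer groups of these surfaces was given by Gvirtz and Skorobogatov (\cite{GS}), and the proof of Theorem~\ref{T2} starts from the same description of their cohomology.

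For $n\geq 5$ a Fermat surface is of general type and geometrically simply connected, so the descents available on curves have no counterpart. Four is also the largest number of variables for which the Brauer group can help: for a smooth hypersurface of dimension at least $3$ it consists of constant classes (\cite{CTS}).

Theorem~\ref{T2} says nothing about transcendental classes, and I do not decide whether some Fermat surface of prime exponent $p\geq 7$ violates the Hasse principle. These exponents can nevertheless be reached with a second diagonal equation.

\begin{theorem}\label{T3}
For every prime $p\geq 5$, some smooth intersection of two diagonal hypersurfaces of degree $p$ in $\PP^4_\Q$ violates the Hasse principle.
\end{theorem}

The proof of Theorem~\ref{T1} has two main parts. For a prime $p\geq 5$, we find a Brauer class on the surface $x^p+y^p=rz^p+r^2w^p$ which forces $x$ and $y$ to have the same $p$-adic valuation (Proposition~\ref{P:S}). This surface has rational points, but for every $m\geq 2$ it has locally soluble covers of exponent $pm$ on which the two valuations always differ (Lemma~\ref{L:lift}). For $n=5$, we use an \'etale $\Z/5$-cover of a twisted Fermat quintic curve to construct pairs of surfaces, at least one of which is obstructed (Proposition~\ref{P:5}). Isomorphism classes are distinguished by Proposition~\ref{P:iso} of the Appendix. Theorem~\ref{T3} is proved in Section~\ref{S:comp} and Theorem~\ref{T2} in Section~\ref{S:prime}.

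Throughout, $v_q$ is the $q$-adic valuation. For a field $k$, a character $\chi\in H^1(k,\Z/p)$ and $u\in k^*$, we write $(\chi,u)\in\Br(k)$ for the cyclic class. Its residue at a discrete valuation $v$ where $\chi$ is unramified is $v(u)\chi$. We refer to \cite{CTS} for purity and for the continuity of evaluation maps.

\section{Local points and change of exponent}

\begin{lemma}\label{L:weil}
Let $q>n^4$ be a prime. If three of the coefficients in \eqref{eq:X} are $q$-adic units, then $X(\Q_q)$ is not empty.
\end{lemma}

\begin{proof}
Set the fourth variable equal to zero. The resulting curve has good reduction and genus less than $n^2/2$. By Weil's bound it has a point over $\F_q$, which lifts to $\Q_q$.
\end{proof}

Let $S$ be a Fermat surface $\sum a_ix_i^e=0$ with integer coefficients, and let $n=em$ with $m\geq 2$. For nonzero integers $b_0,\dots,b_3$ we consider the surface
\begin{equation}\label{eq:Xb}
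X_b:\ \sum a_ib_i^ex_i^n=0
\end{equation}
and the morphism $X_b\to S$ given by $(x_i)\mapsto(b_ix_i^m)$.

\begin{lemma}\label{L:lift}
Suppose that $S$ is locally soluble. Let $p$ be a prime and $(t_0:t_1:t_2:t_3)$ a point of $S(\Q_p)$ with all $t_i\in\Q_p^*$. Then the locally soluble surfaces $X_b$ such that $b_i\in t_i\Q_p^{*m}$ for all $i$ form infinitely many $\Q$-isomorphism classes.
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of $\infty$, $p$, the primes $q\leq n^4$ and the primes dividing $a_0a_1a_2a_3$. Since $S$ is smooth, we may choose at each $v\in\Sigma$ a local point $(t_{i,v})$ with nonzero coordinates. At $p$ we take the given one.

Fix a prime $s\notin\Sigma$. By the Chinese remainder theorem we can choose $b_0,b_1,b_2,b_3$ one after the other so that
\begin{itemize}
\item[1)] $b_i\in t_{i,v}\Q_v^{*m}$ for all $v\in\Sigma$;
\item[2)] $v_s(b_0)=1$, and no prime outside $\Sigma$ divides two of the $b_i$.
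\end{itemize}
By 1), the chosen local points lift to $X_b$. By 2) and Lemma~\ref{L:weil}, $X_b$ has points at all the other places. The ratio of its first two coefficients has $s$-adic valuation $e$, which is not divisible by $n$. We let $s$ vary and apply Proposition~\ref{P:iso}.
\end{proof}

\section{A cyclic character}\label{S:char}

Let $p\geq 5$ be a prime and $\zeta$ a primitive $p$-th root of unity. Put $\Delta=\Gal(\Q(\zeta)/\Q)$, and let $\sigma_a\in\Delta$ send $\zeta$ to $\zeta^a$.

Let $k$ be $\Q$ or the function field of a geometrically integral $\Q$-variety. As $\Delta$ has order prime to $p$, restriction and Kummer theory identify $H^1(k,\Z/p)$ with the group of classes $u\in k(\zeta)^*/k(\zeta)^{*p}$ such that $\sigma_a(u)=u^a$ for all $a$. We write $[u]$ for the character attached to $u$. For instance,
$$\chi_0=[\zeta]$$
cuts out the subfield of degree $p$ of $\Q(\mu_{p^2})$.

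Choose integers $n_i$ with $in_i\equiv 1\pmod p$, and set
$$E(x,y)=\prod_{i=1}^{(p-1)/2}\left(\frac{x+\zeta^iy}{x+\zeta^{-i}y}\right)^{n_i}.$$
This is a rational function of $x/y$. For every $i\in\F_p^*$, the exponent of $x+\zeta^iy$ in $E$ is congruent to $1/i$.

\begin{lemma}\label{L:E}
For every $a$, the function $\sigma_a(E)/E^a$ is a $p$-th power in $\Q(\zeta)(x/y)$. Moreover,
\begin{equation}\label{eq:E}
E(1,0)=1,\qquad E(0,1)=\zeta^{-1},\qquad E(1,-1)=\pm\zeta^{(p-1)/2}.
\end{equation}
\end{lemma}

\begin{proof}
The exponent of $x+\zeta^iy$ in $\sigma_a(E)$ is congruent to $a/i$, which gives the first assertion. At the three points in question, the $i$-th fraction equals $1$, $\zeta^{2i}$ and $-\zeta^i$ respectively. This gives \eqref{eq:E}.
\end{proof}

We thus obtain a character $[E]$ of $\Q(x/y)$. In local computations with classes killed by $p$, we may adjoin $\zeta$, because restriction to an extension of degree prime to $p$ is injective on them.

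\section{Composite exponents}\label{S:comp}

We keep the prime $p\geq 5$. Recall that a unit $u\in\Z_p$ is a $p$-th power if and only if $u^{p-1}\equiv 1\pmod{p^2}$.

\subsection{The prime $r$}
The first two conditions below are those used for curves in \cite{Kraus2025}.

\begin{lemma}\label{L:r}
There is a prime $r$ such that
\begin{itemize}
\item[1)] $r\equiv-1\pmod p$;
\item[2)] $r$ is not a $p$-th power in $\Q_p$;
\item[3)] the equation $y^p=rz^p+r^2w^p$ has a solution in units of $\Z_p$.
\end{itemize}
\end{lemma}

\begin{proof}
The integer $p-1=2\cdot\frac{p-1}{2}$ is not a $p$-th power in $\Z_p$. Hence there is an integer $j$ with $1\leq j\leq(p-3)/2$ such that $j$ is a $p$-th power in $\Z_p$ and $j+1$ is not. As $2j+1$ is a unit, Hensel's lemma gives $t\in\Z_p$ with
$$t\equiv j\pmod p\qquad\text{and}\qquad t(1+t)=\bigl(j(j+1)\bigr)^p.$$
If $t$ were a $p$-th power, then $1+t$ would be one too, and we would have $t\equiv j\pmod{p^2}$. This would make $j+1$ a $p$-th power. So $t$ is not a $p$-th power.

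By Dirichlet's theorem there is a prime $r\equiv-t^{1-p}\pmod{p^2}$. It satisfies 1), and $t=rw^p$ for some unit $w$, which gives 2). Finally $r+r^2w^p=t(1+t)/w^p$ is the $p$-th power of a unit, which gives 3).
\end{proof}

\subsection{The surface $S$}
Fix such a prime $r$, and let $S$ be the surface
\begin{equation}\label{eq:S}
x^p+y^p=rz^p+r^2w^p.
\end{equation}
By condition 2), no point of $S(\Q_p)$ has $x=y=0$.

The next statement transposes to $S$ the way in which Furtw\"angler applied Eisenstein reciprocity to Fermat's equation (\cite{Furt}).

\begin{proposition}\label{P:S}
The class $\cA=([E(x,y)],r)$ belongs to $\Br_1(S)$. Let $(P_v)$ be an adelic point of $S$ whose $p$-adic component satisfies $v_p(x)\neq v_p(y)$. Then
$$\sum_v\inv_v\cA(P_v)\neq 0.$$
\end{proposition}

\begin{proof}
We may compute the residues of $\cA$ over $\Q(\zeta)$. They can occur only along components of the curves $x+\zeta^iy=0$, and each is given by a power of $r$. On such a component $z^p+rw^p=0$, so $r$ is a $p$-th power in its function field. Hence $\cA\in\Br(S)$. This class is split by $\Q(r^{1/p})$, so it lies in $\Br_1(S)$.

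Put $\delta=\inv_r(\chi_0,r)$. By condition 2), the prime $r$ is inert in the field cut out by $\chi_0$, so $\delta$ has order $p$. The class $(\chi_0,r)$ is trivial away from $p$ and $r$. Therefore
$$\inv_p(\chi_0,r)=-\delta.$$

The real place contributes $0$, since $p$ is odd. At a prime $q$ we may assume by continuity that $xy(x^p+y^p)\neq 0$, and we scale $P_q$ so that $\min(v_q(x),v_q(y))=0$.

Suppose $q\neq p,r$. If $r$ is a $p$-th power in $\Q_q$, then $\cA(P_q)=0$. Otherwise $\zeta\in\Q_q$ and $r$ is not a $p$-th power modulo $q$. Then $v_q(z^p+rw^p)$ is divisible by $p$, and so is $v_q(x^p+y^p)$. At most one of the $p$ factors $x+\zeta^iy$ is a non-unit, so each has valuation divisible by $p$. Hence $[E](P_q)$ is unramified and $\cA(P_q)=0$.

Suppose $q=r$. The valuation of the right side of \eqref{eq:S} is congruent to $1$ or $2$ modulo $p$. So $r$ divides $x^p+y^p$, and condition 1) gives $y\equiv-x\pmod r$. Thus $E(x,y)/E(1,-1)$ is a principal unit of $\Q_r(\zeta)$, hence a $p$-th power. By \eqref{eq:E},
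$$\inv_r\cA(P_r)=\tfrac{p-1}{2}\,\delta.$$

Suppose $q=p$. Modulo $p(1-\zeta)$ we have $E(x,y)\equiv E(1,0)$ if $p$ divides $y$, and $E(x,y)\equiv E(0,1)$ if $p$ divides $x$. The $p$-th root of a unit congruent to $1$ modulo $p(1-\zeta)$ generates an unramified extension of $\Q_p(\zeta)$, from which the unit $r$ is a norm. By \eqref{eq:E}, $\inv_p\cA(P_p)$ is therefore $0$ in the first case and $-\inv_p(\chi_0,r)=\delta$ in the second.

The sum of the invariants is thus $\frac{p-1}{2}\delta$ or $\frac{p+1}{2}\delta$, and neither is zero.
\end{proof}

\subsection{Covers of $S$}

\begin{proposition}\label{P:comp}
Theorem~\ref{T1} holds for $n=pm$, for every $m\geq 2$.
\end{proposition}

\begin{proof}
Let $(y_0,z,w)$ be a solution as in condition 3). Then $y_0^p-p^p=y^p$ for some unit $y$, and $(p:y:z:w)$ lies in $S(\Q_p)$. Apply Lemma~\ref{L:lift} to this point. The surfaces $X_b$ obtained have
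$$v_p(b_0)\equiv 1\quad\text{and}\quad v_p(b_1)\equiv 0\pmod m.$$
Hence every point of $S$ in the image of $X_b(\Q_p)$ satisfies $v_p(x)\neq v_p(y)$. By Proposition~\ref{P:S}, no adelic point of $X_b$ is orthogonal to the pull-back of $\cA$.
\end{proof}

\begin{remark}
When $m\geq 2$ is prime to $p(p-1)$, as for $n=35$, there are obstructed surfaces with a zero-cycle of degree one. Choose $j\geq 0$ such that $m$ divides $1+pj$. Choose an integer $b$ with $v_p(b)=1$ which is an $m$-th power at $r$ and at all primes $q\leq n^4$ other than $p$. Consider
$$b^px^n+y^n=rz^n+r^{2+pj}w^n.$$
It has a point with $z=w=0$ at the primes just named. It has a $p$-adic point with $x=0$, by condition 3) and because all units of $\Z_p$ are $m$-th powers. As $n$ is odd, it is locally soluble by Lemma~\ref{L:weil}, and it is obstructed as above. It contains a subscheme of degree $m$ on the line $z=w=0$, and one of degree $p$ on the line $x=y=0$.
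\end{remark}

\begin{proof}[Proof of Theorem~\ref{T3}]
For $c\in\Q^*$, let $Y\subset\PP^4$ be defined by \eqref{eq:S} and
\begin{equation}\label{eq:Y}
cu^p=x^p+py^p+p^3z^p.
\end{equation}
All the $2\times 2$ minors of the matrix of coefficients are nonzero. So $Y$ is a smooth surface, and its section $u=0$ is a smooth, geometrically connected curve. This curve does not depend on $c$, and it has $\Q_q$-points for all $q$ outside a finite set $\Sigma$.

Choose $c$ in $p\Q_p^{*p}$ and in $(1-p)\Q_q^{*p}$ for all $q\in\Sigma\setminus\{p\}$. At these primes $q$, the point $(1:-1:0:0)$ of $S$ lifts to $Y$. At $p$, the point $(0:y:z:w)$ given by condition 3) lifts. Real points exist because $p$ is odd. So $Y$ is locally soluble.

Suppose that a point of $Y(\Q_p)$ has $v_p(x)=v_p(y)$, and scale so that both are $0$. If $v_p(z)<0$, then \eqref{eq:S} gives $-r(w/z)^p\equiv 1\pmod{p^p}$, contrary to condition 2). Thus the right side of \eqref{eq:Y} is a unit. This is impossible, since $v_p(c)\equiv 1\pmod p$. Proposition~\ref{P:S} now shows that $Y(\Q)$ is empty.
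\end{proof}

\section{The exponent 5}

In this section $p=5$. Let $r_1,r_2$ be distinct primes, both congruent to $2$ modulo $25$ and to $1$ modulo every prime $q\leq 5^4$ other than $5$. Put
$$\lambda=19r_1r_2\qquad\text{and}\qquad\Phi=\lambda x^5+\lambda^{-1}y^5+z^5.$$
For $d\in\{r_1/r_2,\ r_2/r_1\}$, let $X_d$ be the Fermat surface
$$\Phi(x,y,z)=dw^5.$$
Both $\lambda$ and $d$ are congruent to $1$ modulo $25$, so they are fifth powers in $\Q_5$.

\begin{proposition}\label{P:5}
The two surfaces $X_d$ are locally soluble, and at least one of them is obstructed.
\end{proposition}

\subsection{An \'etale cover of the Fermat quintic}
Let $F$ be the curve $\xi_0^5+\xi_1^5+\xi_2^5=0$ over $\Q$. For $i\in\F_5$, let $A_i$, $B_i$, $C_i$ be the points of $F_{\overline\Q}$ where
$$\xi_1+\zeta^i\xi_2,\qquad \xi_2+\zeta^i\xi_0,\qquad \xi_0+\zeta^i\xi_1$$
vanish respectively. Each of these linear forms has a single zero on $F$, of order $5$. By Lemma~\ref{L:E}, the function
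$$f=E(\xi_1,\xi_2)\,E(\xi_2,\xi_0)\,E(\xi_0,\xi_1)^2$$
therefore defines an unramified character $\eta=[f]\in H^1(F,\Z/5)$. From \eqref{eq:E} we get $f(A_0)=\pm1$ and $f(B_0)=\pm\zeta$. Hence
\begin{equation}\label{eq:eta}
\eta(B_0)-\eta(A_0)=\chi_0.
\end{equation}

\begin{lemma}\label{L:inv}
The image of $\eta$ in $H^1(F_{\overline\Q},\Z/5)$ is fixed by the automorphism
$$g:(\xi_0:\xi_1:\xi_2)\mapsto(\zeta\xi_0:\zeta^{-1}\xi_1:\xi_2).$$
\end{lemma}

\begin{proof}
The linear equivalences needed are among those found by Rohrlich (\cite{Rohrlich}); we check them directly.

A divisor of degree zero supported on the fifteen points $A_i,B_i,C_i$ has a class killed by $5$. This class depends only on the coefficients modulo $5$. We denote it by $\{\alpha(i),\beta(i),\gamma(i)\}$ when the coefficients of $A_i,B_i,C_i$ are congruent to $\alpha(i),\beta(i),\gamma(i)$. It does not change when constants are added to $\alpha$, $\beta$ or $\gamma$, because $\sum A_i-5A_0$ and its two analogues are principal. We have
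$$g^*\{\alpha(i),\beta(i),\gamma(i)\}=\{\alpha(i-1),\beta(i-1),\gamma(i+2)\}.$$

Since $1/i=i^3$ in $\F_5^*$, the image of $\eta$ corresponds to $D=\{i^3,i^3,2i^3\}\in\Pic(F_{\overline\Q})[5]$. In $\F_5[i]$ we have
$$(i-1)^3-i^3=2(i-3)^2+1\qquad\text{and}\qquad 2(i+2)^3-2i^3=2(i+6)^2-1.$$
Therefore
$$g^*D-D=2\,(g^*)^3\{i^2,i^2,i^2\},$$
and it remains to see that $\{i^2,i^2,i^2\}=0$.

Let $e_1,e_2,e_3$ be the elementary symmetric functions of $\xi_0,\xi_1,\xi_2$. The equation of $F$ is
$$e_1^5-5e_1^3e_2+5e_1e_2^2+5e_1^2e_3-5e_2e_3=0.$$
So $F$ contains the scheme $W$ of length $4$ defined by $e_1^2=e_2=0$. For $j=1,2$ put $Q_j=e_1^2+(\zeta^j+\zeta^{-j}-2)e_2$. The conic $Q_j=0$ contains $W$ and the six points $A_{\pm j},B_{\pm j},C_{\pm j}$, which are not on $W$. These make up its whole intersection with $F$. The divisor of $Q_1/Q_2$ thus represents $\{i^2,i^2,i^2\}$.
\end{proof}

\subsection{The Brauer class}
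Put $O=\Z[1/5\lambda]$. Let $Z\subset\PP^2_O$ be the smooth curve $\Phi=0$, and $U$ its complement. The three points
$$e_x=(1:0:0),\qquad e_y=(0:1:0),\qquad e_z=(0:0:1)$$
lie in $U(O)$. Let $\theta^5=\lambda$. Over $\Q(\theta)$ we identify $Z$ with $F$ by
$$(\xi_0:\xi_1:\xi_2)=(\theta x:\theta^{-1}y:z).$$

\begin{lemma}\label{L:A}
There is a class $\cA\in\Br(U)[5]$ with the following properties.
\begin{itemize}
\item[1)] We have $\cA(e_z)=0$. Over $\Q(\theta)$, the residue $\chi$ of $\cA$ along $Z$ differs from $\eta$ by a constant character.
\item[2)] The pull-back of $\cA$ to $X_d$ extends to the smooth projective model of $X_d$ over $O$, and defines an element of $\Br_1(X_d)$.
\item[3)] This element vanishes at every point of $X_d(\Q_5)$.
\end{itemize}
\end{lemma}

\begin{proof}
No prime factor of $\lambda$ is congruent to $1$ modulo $5$. By the Kronecker--Weber theorem, $H^1(O,\Z/5)$ is generated by $\chi_0$. Tate's Euler characteristic formula (\cite{Milne}, I, Theorem 5.1) then gives $H^2(O,\Z/5)=0$. We also have $H^3(O,\mu_5)=0$, as $O$ has $5$-cohomological dimension at most $2$.

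The Galois conjugates of the identification of $Z$ with $F$ differ from it by powers of $g$. By Lemma~\ref{L:inv}, $\eta$ gives a Galois-invariant element of $H^1(Z_{\overline\Q},\Z/5)$. Since $Z$ is smooth and proper over $O$ and $H^2(O,\Z/5)=0$, the Leray spectral sequence shows that this element comes from a class $\chi\in H^1(Z,\Z/5)$.

Let $k$ be a field containing $\Q(\theta,\zeta)$. Over $k$, the character $\chi$ is the Kummer class of $cf$ for some $c\in k^*$. Regard $f$ as a function on $\PP^2_k$, and consider the symbol of order $5$
\begin{equation}\label{eq:symb}
(cf,\ \Phi/z^5)\in\Br k(\PP^2).
\end{equation}
On each line in the divisor of $f$, the function $\Phi/z^5$ restricts to a fifth power. Along $z=0$ it has order $-5$. So \eqref{eq:symb} is unramified on $U_k$, and its residue along $Z_k$ is $\chi$.

Now consider the Gysin sequence
$$H^2(U,\mu_5)\longrightarrow H^1(Z,\Z/5)\longrightarrow H^3(\PP^2_O,\mu_5)=H^3(O,\mu_5)\oplus H^1(O,\Z/5).$$
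The image of $\chi$ is a multiple of $\chi_0$. By \eqref{eq:symb} it vanishes over $k=\Q_5(\zeta)$, a field which contains $\theta$. As $\chi_0$ is nontrivial over this field, the image of $\chi$ is zero. So $\chi$ is the residue of a class $\cA\in\Br(U)[5]$. Subtracting a constant class, we obtain 1).

The map $X_d\to\PP^2$ has ramification index $5$ above $Z$. The pull-back of $\cA$ has residue $5\chi=0$, and so it extends. Over any field $k$ as above, $\cA$ differs from \eqref{eq:symb} by a constant class, so its pull-back is $(cf,d)$ plus a constant class. Taking $k=\overline\Q$ gives 2). Taking $k=\Q_5(\zeta)$ shows that the pull-back has the same value at all points of $X_d(\Q_5)$. One of these points lies above $e_z$, which gives 3).
\end{proof}

\subsection{Local invariants}
We shall restrict $\cA$ to lines and use Faddeev's formula. Let $k$ have characteristic zero, and let $\cB\in\Br k(t)$ be killed by $5$ and unramified at $t=0$. Let $\chi_\tau$ be its residues at the closed points $\tau$ of the affine line. Then
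\begin{equation}\label{eq:fad}
\cB=\cB(0)+\sum_\tau\cores_{k(\tau)/k}\,(\chi_\tau,\ 1-t/\tau).
\end{equation}
Indeed, both sides have the same residues on the affine line and the same value at $0$.

\begin{lemma}\label{L:vertex}
In $\Br(\Q)$ we have $\cA(e_x)+\cA(e_y)=(\chi_0,\lambda)$.
\end{lemma}

\begin{proof}
The line $(t:0:1)$ meets $Z$ transversally in the closed point $t=-1/\theta$, which corresponds to $B_0$. By \eqref{eq:fad}, the restriction of $\cA$ to this line is $\cores(\chi(B_0),1+\theta t)$, the corestriction being from $\Q(\theta)$. This class is unramified at $t=\infty$, so $\cores\chi(B_0)=0$. We may therefore replace $1+\theta t$ by $t^{-1}+\theta$, and we find
$$\cA(e_x)=\cores(\chi(B_0),\theta).$$
The line $(0:t:1)$ meets $Z$ at $t=-\theta$, which corresponds to $A_0$. In the same way,
$$\cA(e_y)=-\cores(\chi(A_0),\theta).$$
By \eqref{eq:eta} and Lemma~\ref{L:A}, the sum is $\cores(\chi_0,\theta)=(\chi_0,\lambda)$.
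\end{proof}

\begin{lemma}\label{L:const}
Let $q$ be a prime dividing $\lambda$. Let $e$ be $e_x$, $e_y$ or $e_z$ according as $v_q(d)$ is $1$, $-1$ or $0$. Then $\inv_q\cA(P)=\inv_q\cA(e)$ for all $P\in X_d(\Q_q)$.
\end{lemma}

\begin{proof}
Let $P=(x:y:z:w)$. When they are nonzero, the terms $\lambda x^5$, $\lambda^{-1}y^5$, $z^5$ have valuations congruent to $1$, $-1$, $0$ modulo $5$. So one of them has strictly smaller valuation than the other two. Since their sum is $dw^5$, it is the term corresponding to $e$.

Multiply the other two coordinates of $(x:y:z)$ by a variable $t$. We obtain a map from the affine line to $\PP^2$ which sends $0$ to $e$ and $1$ to $(x:y:z)$. The form $\Phi$ pulls back to $a+bt^5$ with $v_q(b)>v_q(a)$. The pull-back of $\cA$ is thus ramified only at points $\tau$ of negative valuation. For such a point, $1-1/\tau$ is a principal unit, hence a fifth power. Setting $t=1$ in \eqref{eq:fad} gives the lemma.
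\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:5}]
At the real place and at the primes $q\leq 5^4$, the number $d$ is a fifth power. At $r_1$ and $r_2$ all units are fifth powers, and $d$ has the same valuation as $\lambda$ or $\lambda^{-1}$. Lemma~\ref{L:weil} covers the other primes. So $X_d$ is locally soluble.

By Lemma~\ref{L:A}, the class $\cA$ vanishes on $X_d(\Q_v)$ at every place $v$ not dividing $\lambda$. By Lemma~\ref{L:const}, it vanishes at $19$ as well, and the sum of its invariants has the same value $I(d)$ at all adelic points of $X_d$. Precisely,
$$I(r_1/r_2)=\inv_{r_1}\cA(e_x)+\inv_{r_2}\cA(e_y),\qquad I(r_2/r_1)=\inv_{r_1}\cA(e_y)+\inv_{r_2}\cA(e_x).$$
Lemma~\ref{L:vertex} gives
$$I(r_1/r_2)+I(r_2/r_1)=\inv_{r_1}(\chi_0,\lambda)+\inv_{r_2}(\chi_0,\lambda).$$
The two terms on the right are the values of $\chi_0$ on the Frobenius elements at $r_1$ and $r_2$. They are equal because $r_1\equiv r_2\pmod{25}$, and they have order $5$ because $2^4\not\equiv 1\pmod{25}$. Their sum is not zero, so $I(d)\neq 0$ for at least one $d$.
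\end{proof}

\section{The exponents 3 and 4 -- End of the proof}

For $n=3$ we use the following result of \cite{CTKS}. If $q\equiv 2$ and $q'\equiv 5\pmod 9$ are primes, the surface
$$x^3+q^2y^3+qq'z^3+q'^2w^3=0$$
is locally soluble and has a Brauer--Manin obstruction. All Brauer classes on a cubic surface are algebraic, so it is obstructed.

For $n=4$ many examples are known. For completeness we give a family that can be checked in a few lines.

\begin{lemma}\label{L:4}
Let $\ell\equiv 1\pmod{16}$ be a prime such that $1+\sqrt{-1}$ is not a square in $\F_\ell$. Then the surface $x^4+4y^4=\ell z^4+\ell^2w^4$ is obstructed.
\end{lemma}

The prime $17$ satisfies these conditions. By Chebotarev's theorem, infinitely many primes do.

\begin{proof}
At $\infty$ and at $2$, the number $\ell$ is a fourth power. At a prime $q\equiv 1\pmod 4$, so is $-4$. At a prime $q\equiv 3\pmod 4$, so is $\ell$ or $-\ell$. In each case there is a local point with two zero coordinates.

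Write $x^4+4y^4=f_+f_-$ with $f_\pm=(x\pm y)^2+y^2$. On a component of $f_+=0$, the number $-1$ is a square and $z^4=-\ell w^4$, so $\ell$ is a square. Hence the quaternion class $(\ell,f_+/y^2)$ is unramified, and it is algebraic. It vanishes at every place where $\ell$ is a square, including $\infty$ and $2$. At the other primes $q$, we may assume that $yf_+f_-\neq 0$ and $\min(v_q(x),v_q(y))=0$.

Suppose $q\neq\ell$. If $q$ divides $f_+$, then $-1$ is a square modulo $q$ and $f_-$ is a unit. As $-\ell$ is then a non-square, $v_q(f_+)=v_q(z^4+\ell w^4)$ is even. So the invariant at $q$ is $0$.

Suppose $q=\ell$. The product $f_+f_-$ is a square or $\ell$ times a square, so $(\ell,f_+)=(\ell,f_-)$. Its valuation is not divisible by $4$, so it is positive, and $x/y\equiv\pm1\pm\sqrt{-1}\pmod\ell$. One of $f_\pm$ is then congruent to $\pm4xy$, which is not a square. The invariant at $\ell$ is $1/2$.
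\end{proof}

\subsection{End of the proof of Theorem~\ref{T1}}
For $n=3$, $4$ and $5$, we let the primes $q$, $\ell$ and $r_1$ vary in the cubic family, in Lemma~\ref{L:4} and in Proposition~\ref{P:5}. Proposition~\ref{P:iso} shows that infinitely many isomorphism classes occur.

If $n$ is a proper multiple of $3$ or $4$, we apply Lemma~\ref{L:lift} to an obstructed surface of exponent $3$ or $4$. The surfaces $X_b$ are locally soluble and map to it, so they are obstructed.

Every other composite $n$ is a proper multiple of a prime $p\geq 5$, and Proposition~\ref{P:comp} applies. \qed

\section{Prime exponents $p\geq 7$}\label{S:prime}

\subsection{The Picard lattice}
Let $V$ be the surface $x_0^p+x_1^p+x_2^p+x_3^p=0$, and put $N=\Pic(V_{\overline\Q})$. This is a primitive sublattice of the unimodular lattice $H=H^2(V(\mathbb C),\Z)$. Let $h$ be the hyperplane class and $H_0$ its orthogonal complement in $H$. The group $T=\mu_p^4/\mu_p$ acts on $V$. We denote by $u_i\in T$ the multiplication of $x_i$ by $\zeta$. We use two known facts.
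\begin{itemize}
\item[(a)] The space $N\otimes\Q$ is spanned by the $3p^2$ lines $x_i+\zeta^ax_j=x_k+\zeta^bx_l=0$, where $\{i,j,k,l\}=\{0,1,2,3\}$ (\cite{AS}).
\item[(b)] The $\Z[T]$-module $H_0$ is generated by Pham's class $e$, and is killed by $1+u_i+\dots+u_i^{p-1}$ for each $i$. Up to sign, one has in $\Z[T]$
$$\sum_{g\in T}(e\cdot ge)\,g=(1-u_0)(1-u_1)(1-u_2)(1-u_3)$$
(\cite{Pham}; see \cite{Loo}, \S2, or \cite{GS}, \S2).
\end{itemize}

By (a), the Galois group of $\Q$ acts on $N$ through $\Delta$. So $T\rtimes\Delta$ acts on $N$ and on $N^*=\Hom(N,\Z)$, which we regard as a lattice in $N\otimes\Q$. Evaluation at $h$ gives an exact sequence
\begin{equation}\label{eq:M}
0\longrightarrow M\longrightarrow N^*\longrightarrow\Z\longrightarrow 0.
\end{equation}
The map $H\to N^*$ is surjective, so $M$ is the image of $H_0$. It is a cyclic $\Z[T]$-module. Each line in (a) is fixed by one of the elements $u_0u_i$. Hence $M$ is killed by
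$$\epsilon=(u_0u_1-1)(u_0u_2-1)(u_0u_3-1).$$

A character $\kappa$ of $T$ is given by a vector $(k_0,k_1,k_2,k_3)\in\F_p^4$ of sum zero, with $\kappa(u_i)=\zeta^{k_i}$. For $\kappa\neq 1$ put
$$M_\kappa=M\otimes_{\Z[T],\kappa}\Z[\zeta].$$
By (b), this is the module of coinvariants of $M$ under $\ker\kappa$. It is a cyclic $\Z[\zeta]$-module on which $\Delta$ acts semilinearly. With $\pi=1-\zeta$, the quotient $M_\kappa/\pi M_\kappa$ is the module of coinvariants $M_T$. Let $\omega:\Delta\to\F_p^*$ be the character $\sigma_a\mapsto a$.

\begin{lemma}\label{L:weight}
If $\kappa=(k,-k,k',-k')$ with $kk'\neq 0$, then $M_\kappa$ is free of rank one over $\Z[\zeta]$. The group $M_T$ has order $p$, and $\Delta$ acts on it by $\omega^2$.
\end{lemma}

\begin{proof}
For $v\in H_0\otimes\Q$ put $\langle v\rangle=\sum_g(v\cdot gv)\kappa(g)$. This depends only on the image of $v$ in $H_0\otimes_{\Z[T],\kappa}\Q(\zeta)$, and it defines a Hermitian form on that space. By (b), the space is spanned by $e$, and $\langle e\rangle$ has $\pi$-adic valuation $4$.

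Let $L$ be the line $x_0+x_1=x_2+x_3=0$. Its stabilizer in $T$ has order $p$ and lies in $\ker\kappa$. The intersection number of $L$ with $u_1^iu_3^jL$ is $2-p$ if $i=j=0$, is $1$ if exactly one of $i,j$ is zero, and is $0$ otherwise. Therefore
$$\langle L-h/p\rangle=p\,(2-p-1-1)=-p^2.$$
The element $L-h/p$ of $M\otimes\Q$ thus has nonzero image in $M_\kappa\otimes\Q$. It follows that $M_\kappa$ is free, with basis $e$.

Write this image as $ce$ with $c\in\Q(\zeta)$. Then $c\bar c\,\langle e\rangle=-p^2$, so $c$ has $\pi$-adic valuation $p-3$. Hence $\sigma_a(c)/c\equiv a^{p-3}\pmod\pi$. Since $L$ is defined over $\Q$, the element $ce$ is fixed by $\Delta$. We conclude that $\sigma_a(e)\equiv a^2e$ modulo $\pi M_\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
Choosing $p$-th roots of the $a_i$ identifies $\Pic(X_{\overline\Q})$ with $N$. The Galois group then acts through a subgroup $\Gamma$ of $T\rtimes\Delta$ which maps onto $\Delta$. Put $G=\Gamma\cap T$. By Kummer theory, $\kappa$ is trivial on $G$ if and only if $\prod a_i^{k_i}$ is a $p$-th power in $\Q$. So $G$ is dual to the subgroup of $\Q^*/\Q^{*p}$ generated by the ratios $a_i/a_j$.

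This subgroup is not cyclic. Otherwise we would have $a_i=a_0\mu^{m_i}$ modulo $p$-th powers, with $\mu\notin\Q^{*p}$ and, by hypothesis, the $m_i$ distinct modulo $p$. At a prime $q$ such that $p\nmid v_q(\mu)$, the four coefficients would have distinct valuations modulo $p$, and $X(\Q_q)$ would be empty. Thus $G=T$, or $G=\ker\kappa$ for some $\kappa\neq 1$.

The quotient $\Br_1(X)/\Br(\Q)$ embeds in $H^1(\Gamma,N)$. The latter group is dual to $\widehat H^{-1}(\Gamma,N^*)$, which is the torsion subgroup of the coinvariants $N^*_\Gamma$. From \eqref{eq:M} we get an exact sequence
$$H_1(\Gamma,\Z)\longrightarrow M_\Gamma\longrightarrow N^*_\Gamma\longrightarrow\Z\longrightarrow 0,$$
whose first term is finite. It is therefore enough to show that $M_\Gamma=(M_G)_{\Gamma/G}$ is torsion-free.

Suppose $G=T$. Then $M_\Gamma=0$ by Lemma~\ref{L:weight}, since $\omega^2\neq 1$.

Suppose $G=\ker\kappa$, with $k_0+k_i\neq 0$ for $i=1,2,3$. Then $\kappa(\epsilon)$ generates the ideal $(\pi^3)$, so $\pi^3$ kills $M_\kappa$. By Lemma~\ref{L:weight}, $\Gamma/G\simeq\Delta$ acts on $\pi^jM_\kappa/\pi^{j+1}M_\kappa$ by $\omega^{2+j}$. As $p\geq 7$, none of $\omega^2,\omega^3,\omega^4$ is trivial. Hence $M_\Gamma=0$.

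In the remaining case we may permute the variables so that $G=\ker\kappa$ with $\kappa=(k,-k,k',-k')$. We have $kk'\neq 0$, because neither $a_0/a_1$ nor $a_2/a_3$ is a $p$-th power. By Lemma~\ref{L:weight}, $M_\kappa$ is torsion-free. The group $\Gamma/G$ acts on it semilinearly, and $-\zeta$ has trace $1$. So the identity of $M_\kappa$ is the norm of the endomorphism $-\zeta$, and all the Tate cohomology groups of $M_\kappa$ vanish. In particular the torsion subgroup $\widehat H^{-1}(\Gamma/G,M_\kappa)$ of $M_\Gamma$ is zero.

This proves the first assertion. If some ratio $a_i/a_j$ with $i\neq j$ is a $p$-th power, the surface has a rational point. The second assertion follows. \qed

\begin{remark}
The characters $\omega^2,\omega^3,\omega^4$ account for the two prime exponents in Theorem~\ref{T1}. For $p=3$ we have $\omega^2=1$, and for $p=5$ we have $\omega^4=1$. The surfaces of Proposition~\ref{P:5} correspond to $\kappa=(1,1,-2,0)$.
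\end{remark}

\section{Appendix}

For a Fermat surface $X$ given by \eqref{eq:X}, let $R(X)$ be the set of primes $s$ such that the $v_s(a_i)$ are not all congruent modulo $n$.

\begin{proposition}\label{P:iso}
Consider a family of Fermat surfaces of exponent $n\geq 3$. If the union of the sets $R(X)$ is infinite, the family meets infinitely many $\Q$-isomorphism classes.
\end{proposition}

\begin{proof}
Let $K_X$ be the number field cut out by the Galois action on $\Pic(X_{\overline\Q})$. It depends only on the isomorphism class of $X$. A line on $X_{\overline\Q}$ has self-intersection $2-n<0$, so distinct lines have distinct classes. Every line is therefore defined over $K_X$.

The equations $x_i=\alpha x_j$, $x_k=\beta x_l$, with $\alpha^n=-a_j/a_i$ and $\beta^n=-a_l/a_k$, define such a line. Hence $K_X$ contains an $n$-th root of each $-a_j/a_i$, and it is ramified at every prime of $R(X)$. Finitely many number fields have only finitely many ramified primes in all, and the proposition follows.
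\end{proof}

\end{document}
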